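\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof for $k$-ordered Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
A digraph is $k$-ordered Hamiltonian if any $k$ of its vertices can be visited in any
prescribed order by a directed Hamilton cycle. K\"uhn, Osthus and Young showed that a
digraph on $n\ge Ck^9$ vertices has this property if all its in- and outdegrees are at least
$\lceil (n+k)/2\rceil-1$. We give a short, self-contained proof of their theorem,
which needs only $n\ge 10^5k$.
\end{abstract}
\maketitle

\section{Introduction}

Ghouila-Houri~\cite{GH} extended Dirac's theorem to digraphs: a digraph~$D$ on $n$ vertices
is Hamiltonian if its \emph{minimum semi-degree} $\delta^0(D)$, the smallest of all its
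in- and outdegrees, is at least~$n/2$. A slightly larger degree gives some control over the
order in which the vertices are visited. Call a graph or digraph \emph{$k$-ordered} if any
distinct vertices $s_1,\dots,s_k$ appear in this order on some cycle, and
\emph{$k$-ordered Hamiltonian} if this cycle can always be chosen to be spanning.
Kierstead, S\'ark\"ozy and Selkow~\cite{KSS} found the minimum degree threshold for the latter
property in graphs of order at least $11k-3$. For digraphs, K\"uhn and Osthus~\cite{KO} proved that
$\delta^0(D)\ge\lceil (n+k)/2\rceil-1$ makes $D$ $k$-ordered when $n\ge 200k^3$.
Building on this, K\"uhn, Osthus and Young~\cite{KOY} obtained a Hamilton cycle under the same
degree condition when $k\ge 3$ and $n\ge Ck^9$, for a large constant~$C$.
We reprove their theorem in the following stronger form.

\begin{thm}\label{thm:main}
Let $k\ge 2$ and $n\ge 10^5k$. If $D$ is a digraph on $n$ vertices with
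$\delta^0(D)\ge\lceil (n+k)/2\rceil-1$, then $D$ is $k$-ordered Hamiltonian.
\end{thm}

Examples in~\cite{KO} show that the degree bound cannot be lowered for any such $k$ and~$n$.
In \cite[Section~2]{KO} it was suggested that the cubic bound on~$n$ could be replaced by a linear one,
and Theorem~\ref{thm:main} shows that this is so even for Hamilton cycles.
We have not tried to optimize the constant.

The improvement carries over to the spanning linkages considered in~\cite{KOY}.

\begin{cor}\label{cor:linked}
Let $k\ge 2$ and let $D$ be a digraph on $n\ge (10^5+1)k$ vertices with
$\delta^0(D)\ge \lceil n/2\rceil+k-1$. For any distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$,
the vertex set of~$D$ can be partitioned into paths $P_1,\dots,P_k$ with $P_t$ running from $x_t$ to~$y_t$.
\end{cor}

The deduction is the one given in~\cite{KOY}. For each~$t$, delete the edges entering~$x_t$ and
those leaving~$y_t$, merge $x_t$ with $y_{t-1}$ into a vertex~$s_t$ (indices modulo~$k$),
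and discard loops. The order drops by~$k$ and each in- or outdegree by at most~$k$, so
Theorem~\ref{thm:main} applies. Cutting the resulting Hamilton cycle at $s_1,\dots,s_k$ gives the paths.

In related work, Ferrara, Jacobson and Pfender~\cite{FJP} extended the results of~\cite{KO} to
subdivisions of an arbitrary digraph with prescribed branch vertices. Cheng, Wang and
Yan~\cite{CWY} used absorption and stability to find spanning subdivisions of this kind with
prescribed path lengths. For $k$-ordered Hamilton cycles their result requires
$\delta^0(D)\ge n/2+k$.

The proof in~\cite{KOY} starts from the theorem of~\cite{KO} and studies a longest cycle through
$s_1,\dots,s_k$, with separate arguments for four ranges of its length. We avoid both steps, and
use no earlier result. Our main observation (Lemma~\ref{lem:bracket}) is that a cycle can be made
Hamiltonian, keeping the order of the~$s_t$, provided that every vertex it misses has an
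inneighbour somewhere before an outneighbour on one of the $k$ paths into which the $s_t$ divide it.
If $D$ has no sparse cut, such a cycle of length $O(k+\log n)$ can be built greedily.
Otherwise $D$ consists of two nearly complete parts and a small remainder, and the problem reduces to a
statement about four subsets of this remainder (Lemma~\ref{lem:colour}).

Several ingredients are borrowed. Taking a shortest bypass of a cycle and reinserting the
skipped vertices is the technique of Bondy and Thomassen~\cite{BT}, and the two degree counts
for the uncovered vertices in Lemma~\ref{lem:bracket} are versions of \cite[Lemmas~6 and~8]{KOY}.
Preparing a short cycle which can later take in the other vertices is in the spirit of the
absorbing method~\cite{RRS}, and linked dominating sets of logarithmic size were used to find Hamilton cycles in
tournaments in~\cite{KLOP}. Finally, the classification of vertices by their neighbours in two
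dense parts, as well as the count in the first step of Lemma~\ref{lem:colour}, is adapted from~\cite{KO}.

\section{Notation and tools}

Digraphs have no loops. Paths and cycles are directed, and cycles of length two are allowed.
The edge from $x$ to~$y$ is written~$xy$, with \emph{tail}~$x$ and \emph{head}~$y$. An
\emph{$A$-$B$ edge} has its tail in~$A$ and its head in~$B$.
The out- and inneighbourhood of a vertex~$x$ of~$D$ are $N^+(x)$ and $N^-(x)$, and their sizes are
$d^+(x)$ and $d^-(x)$. For a subdigraph~$F$, let $|F|$ be its number of vertices, put
$d^\pm_F(x):=|N^\pm(x)\cap V(F)|$ and let $d_F(x):=d^+_F(x)+d^-_F(x)$.
If $x$ and $y$ lie on a cycle~$C$, then $xCy$ denotes the path along~$C$ from $x$ to~$y$.

Throughout, $S=(s_1,\dots,s_k)$ is a sequence of $k\ge 2$ distinct vertices, which we also treat
as a set, and $s_{k+1}:=s_1$. A cycle~$C$ visiting these vertices in this order is an
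\emph{$S$-cycle}. Its \emph{intervals} are the paths $s_tCs_{t+1}$, endvertices included.

A vertex~$v$ can be \emph{inserted} into an edge~$xy$ if $xv$ and $vy$ are edges.
To insert it is to replace $xy$ by the path~$xvy$. Our only tool is the following standard fact.

\begin{prop}\label{prop:insert}
If $v$ is a vertex outside a path~$P$ and $d_P(v)\ge |P|+2$, then $v$ can be inserted into some edge of~$P$.
\end{prop}
\begin{proof}
Otherwise, for each of the $|P|-1$ edges $xy$ of~$P$, at most one of $xv$ and $vy$ is present.
The only other possible edges between $v$ and~$P$ go from $v$ to the first vertex of~$P$ and from the
last vertex of~$P$ to~$v$. So $d_P(v)\le |P|+1$.
\end{proof}

\section{Preliminary results}

An $S$-cycle \emph{brackets} a vertex~$v$ if, on one of its intervals, some inneighbour of~$v$
comes strictly before some outneighbour of~$v$. These two neighbours need not be consecutive.
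An $S$-cycle is \emph{good} if it brackets every vertex not lying on it.

\begin{lemma}\label{lem:bracket}
Let $D$ be a digraph on $n$ vertices with $\delta^0(D)\ge n/2$. If $D$ has a good $S$-cycle, then it has a
Hamilton $S$-cycle.
\end{lemma}
\begin{proof}
Let $C$ be a longest good $S$-cycle, and suppose that $H:=D-V(C)$ is nonempty.
We first show that $H$ is strongly connected. Suppose that $H$ contains a path from $u$ to~$v$,
where possibly $u=v$. No edge $xy$ of~$C$ has $x\in N^-(u)$ and $y\in N^+(v)$, since
a detour along this path would give a longer good $S$-cycle. Hence
$d^-_C(u)+d^+_C(v)\le |C|$, and so
\begin{equation}\label{eq:H}
d^-_H(u)+d^+_H(v)\ge |H|.
\end{equation}
If $u\ne v$, it follows that either $vu$ is an edge or $N^+(v)$ meets $N^-(u)$ in~$H$.
So $H$ also contains a path from $v$ to~$u$. Thus there are no edges between different strong components
of~$H$. Now~\eqref{eq:H} with $u=v$ shows that every strong component has more than $|H|/2$ vertices,
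so there is only one.

Since $C$ is good, some interval has a subpath $xCy$ with $x\neq y$ such that $x$ sends an edge to~$H$ and
$y$ receives an edge from~$H$. Choose a shortest such subpath, let $Q$ be its set of inner vertices and
put $P:=yCx$. Then $S\subseteq V(P)$ and $n=|P|+|Q|+|H|$. By minimality, there is no edge in either
direction between $Q$ and~$H$. A vertex $v\in V(H)$ cannot be inserted into any edge of~$P$, so
Proposition~\ref{prop:insert} gives
\[
n\le d_P(v)+d_H(v)\le |P|+1+2(|H|-1).
\]
Therefore $|Q|<|H|$.

We now insert the vertices of~$Q$ into~$P$ one by one. If $P'$ is the current path and
$Q'$ is the set of vertices still to be inserted, then each $q\in Q'$ satisfies
\[
d_{P'}(q)\ge n-2(|Q'|-1)=|P'|+|H|-|Q'|+2\ge |P'|+2.
\]
So by Proposition~\ref{prop:insert} the process continues until we have a path from $y$ to~$x$ with
vertex set $V(C)$. As $H$ is strongly connected, we can close this path through~$H$ to obtain a cycle~$C'$ with
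$V(C)\subsetneq V(C')$. The vertices of~$P$ have the same cyclic order on~$C'$ as on~$C$. They
include $S$ and every vertex of~$C$ with an in- or outneighbour in~$H$. Hence $C'$ is again a good $S$-cycle,
a contradiction.
\end{proof}

The second lemma will be applied to the vertices outside two nearly complete parts $X_1$ and~$X_2$.
There $I_i$ and $O_i$ will consist of vertices which can be entered from~$X_i$ and left
towards~$X_i$ respectively, and an edge of colour~$i$ will stand for a path through~$X_i$.

\begin{lemma}\label{lem:colour}
Let $Z$ be a finite set containing~$S$. Suppose that $Z=I_1\cup I_2=O_1\cup O_2$ and
\begin{equation}\label{eq:IO}
|I_i|+|O_j|\ge |Z|+k\qquad\text{whenever }\{i,j\}=\{1,2\}.
\end{equation}
Form a coloured multidigraph~$R$ on~$Z$ by adding, for $i=1,2$, an edge $uv$ of colour~$i$ for all distinct
$u\in O_i$ and $v\in I_i$. Then $R$ has a Hamilton $S$-cycle which uses both colours.
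\end{lemma}
\begin{proof}
Call a cycle \emph{mixed} if it uses both colours. The four sets
$Z_{ij}:=(I_i\cap O_j)\setminus S$ with $i,j\in\{1,2\}$ cover $Z\setminus S$.

We begin by finding an $S$-cycle. For $i\ne j$, say that an index~$t$ has \emph{type~$ij$} if
$s_t\notin O_j$ and $s_{t+1}\notin I_i$. In this case $s_t\in O_i$ and $s_{t+1}\in I_j$, so every
$z\in Z_{ij}$ gives a path $s_tzs_{t+1}$ with colours $i,j$. If $t$ has neither type, then
$s_ts_{t+1}$ is an edge of~$R$. Let $p_{ij}$ be the number of indices of type~$ij$. Each of
$I_i$ and $O_j$ contains at most $k-p_{ij}$ vertices of~$S$, so by~\eqref{eq:IO}
\[
|Z_{ij}|\ge (|Z|+k)-2(k-p_{ij})-|Z\setminus S|=2p_{ij}.
\]
By symmetry assume that $p_{12}\le p_{21}$. We can then pick $p_{12}$ vertices from $Z_{12}$ and afterwards
$p_{21}$ other vertices from~$Z_{21}$. This yields an $S$-cycle~$C_0$, which is mixed unless $V(C_0)=S$.

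Next we show the following.
\begin{itemize}
\item[$(*)$] \emph{If an $S$-cycle~$C$ misses a vertex $z\in Z_{ij}$ with $i\ne j$, then there is a mixed
$S$-cycle which is longer than~$C$.}
\end{itemize}
If some edge $uv$ of~$C$ has $u\in O_i$ and $v\in I_j$, replace it by $uzv$ with colours $i,j$.
Otherwise $|O_i\cap V(C)|+|I_j\cap V(C)|\le |C|$. Then by~\eqref{eq:IO} at least $k\ge 2$ vertices of
$O_i\cap I_j$ lie outside~$C$. Let $z'\ne z$ be one of them and take any edge $uv$ of~$C$.
If it has colour~$i$, replace it by $uzz'v$ with colours $i,j,i$. If it has colour~$j$, replace it by
$uz'zv$ with colours $j,i,j$. This proves~$(*)$.

It follows that $R$ has a mixed $S$-cycle. Indeed, we may assume that $V(C_0)=S$, and then by~$(*)$ that
$Z_{12}=Z_{21}=\emptyset$. As $I_1\cap O_2$ and $I_2\cap O_1$ have size at least~$k$, both of them
equal~$S$. So every edge of~$C_0$ is available in both colours.

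Finally, consider a longest mixed $S$-cycle. By~$(*)$ it contains $Z_{12}\cup Z_{21}$. It also contains
$Z_{ii}$ for $i=1,2$, since a vertex of $Z_{ii}$ can be inserted into any edge of colour~$i$
using two edges of that colour. So it is a Hamilton cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $D$ be as in the theorem and fix~$S$. Write $V:=V(D)$ and $m:=n/1000$. Then
$m\ge 100k\ge 200$ and $\delta^0(D)\ge n/2=500m$. We distinguish two cases.

\medskip

\noindent\textbf{Case~1.} \emph{For all disjoint $A_1,A_2\subseteq V$ of size at least $499m$
there is an $A_1$-$A_2$ edge.}

\smallskip

\noindent
Put $\ell:=\lceil 2\ln n\rceil$. The bounds on~$m$ give $3(k+2\ell)\le m$.
Choose $\ell$ vertices of $V\setminus S$ independently and uniformly at random. Each of them is an inneighbour
of a given vertex with probability at least $0.499$. So the expected number of vertices of~$D$ with no inneighbour
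among them is at most $0.501^\ell n<1$. Hence there is a set $U^-\subseteq V\setminus S$ of size at
most~$\ell$ which contains an inneighbour of every vertex of~$D$. In the same way we find
$U^+\subseteq V\setminus(S\cup U^-)$ of size at most~$\ell$ which contains an outneighbour of every vertex of~$D$.

List $s_1$, then the vertices of~$U^-$, then those of~$U^+$, and then $s_2,\dots,s_k$. Going round this list
cyclically, we join each vertex~$u$ to the next vertex~$v$ by a path with at most two inner vertices, all of them new.
To see that this is possible, let $W$ consist of the listed vertices and those used so far.
Then $|W|\le 3(k+2\ell)\le m$, so $N^+(u)\setminus W$ and $N^-(v)\setminus W$ have size at least $499m$.
Thus either they meet or there is an edge from the first to the second.

We obtain an $S$-cycle whose first interval passes through all of~$U^-$ and then through all of~$U^+$.
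This cycle is good, and Lemma~\ref{lem:bracket} turns it into a Hamilton $S$-cycle.

\medskip

\noindent\textbf{Case~2.} \emph{There are disjoint $A_1,A_2\subseteq V$ of size at least $499m$
with no $A_1$-$A_2$ edge.}

\smallskip

\noindent
We first split $V$ into two nearly complete parts and a small set~$Z$. The outneighbours of any $x\in A_1$ lie in
$V\setminus A_2$, a set of size at most $501m$ which contains~$A_1$. Hence $|A_1\setminus N^+(x)|\le m$.
Similarly $|A_2\setminus N^-(x)|\le m$ for all $x\in A_2$. Call $x\in A_i$ \emph{bad} if
$A_i\setminus N^+(x)$ or $A_i\setminus N^-(x)$ has more than $100m$ elements.
By double counting, $A_i$ contains at most $|A_i|/100\le 5.01m$ bad vertices. Let $Z_0$ consist of~$S$, the
bad vertices and the at most $2m$ vertices outside $A_1\cup A_2$. Then
\[
r:=|Z_0|+k\le 13m.
\]
Take a maximal matching~$L$ of edges from $A_2\setminus Z_0$ to $A_1\setminus Z_0$, and define a vertex set~$Z$ and
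an edge set~$M_0$ as follows.
\begin{itemize}
\item[(a)] If $L$ has fewer than $r$ edges, let $Z:=Z_0\cup V(L)$ and $M_0:=\emptyset$.
\item[(b)] Otherwise let $M_0$ consist of $r$ edges of~$L$, and obtain $Z$ by adding their tails to~$Z_0$.
\end{itemize}
Put $X_i:=A_i\setminus Z$. Then $X_1,X_2,Z$ partition~$V$, with $|Z|\le 3r\le 39m$ and $|X_i|\ge 460m$. Moreover,
\begin{equation}\label{eq:dense}
|X_i\setminus N^+(x)|,\ |X_i\setminus N^-(x)|\le 100m\qquad\text{for all }x\in A_i\setminus Z_0.
\end{equation}
There is no $X_1$-$X_2$ edge, and in~(a) there is no $X_2$-$X_1$ edge either.

Next we reserve edges for entering and leaving the vertices of~$Z$. Extend $M_0$ to a maximal set~$M$ of edges between
$Z$ and $X_1\cup X_2$, in either direction, subject to two conditions:
\begin{itemize}
\item every vertex of $X_1\cup X_2$ lies in at most one edge of~$M$;
\item for each $z\in Z$ and $i=1,2$, the set~$M$ contains at most one edge from $X_i$ to~$z$ and
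at most one edge from $z$ to~$X_i$.
\end{itemize}
Let $I_i$ be the set of heads of the $X_i$-$Z$ edges in~$M$, and let $O_i$ be the set of tails of the $Z$-$X_i$ edges
in~$M$. Call a vertex of $X_1\cup X_2$ \emph{free} if it lies in no edge of~$M$. All but at most $2|Z|\le 78m$
vertices of each~$X_i$ are free, and the maximality of~$M$ gives
\begin{equation}\label{eq:free}
N^+(x)\cap Z\subseteq I_i\quad\text{and}\quad N^-(x)\cap Z\subseteq O_i\qquad\text{for all free }x\in X_i.
\end{equation}

Let us check the hypotheses of Lemma~\ref{lem:colour}. At most $5|Z|<n/2$ vertices of~$D$ are not free, so every
vertex of~$Z$ has a free inneighbour and a free outneighbour. Thus $Z=I_1\cup I_2=O_1\cup O_2$ by~\eqref{eq:free}.
Suppose that $\{i,j\}=\{1,2\}$ and that there is no $X_i$-$X_j$ edge. For free vertices $a\in X_i$ and $b\in X_j$,
the degree condition and~\eqref{eq:free} give
\[
n+k-2\le d^+(a)+d^-(b)\le (|X_i|-1+|I_i|)+(|X_j|-1+|O_j|),
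\]
that is, $|I_i|+|O_j|\ge |Z|+k$. This leaves only the pair $(i,j)=(2,1)$ in~(b). There the $r$ tails of the
edges in~$M_0$ lie in~$O_1$. By~\eqref{eq:dense} each of them has a free inneighbour in~$X_2$, so they also lie
in~$I_2$. Hence $|I_2|+|O_1|\ge 2r=|Z|+k$, and \eqref{eq:IO} holds.

Consider the coloured $S$-cycle on~$Z$ provided by Lemma~\ref{lem:colour}. For each of its edges $uv$, of colour~$i$ say,
$M$ contains edges $uu'$ and $v'v$ with $u',v'\in X_i$. By the first condition on~$M$, the $2|Z|$ vertices $u',v'$
arising in this way are distinct. By~\eqref{eq:dense} we have
$|N^+(u')\cap N^-(v')\cap X_i|\ge 260m>3|Z|$. So we can replace the edges $uv$ in turn by paths $uu'wv'v$, each with a new
vertex $w\in X_i$. The result is an $S$-cycle~$C$ in~$D$ which contains~$Z$ and has no edge between $X_1$ and~$X_2$.
As both colours were used, $C$ has an edge inside each~$X_i$.

It remains to cover the rest of $X_1\cup X_2$. For $i=1,2$, keep inserting uncovered vertices of~$X_i$ into edges
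of~$C$ inside~$X_i$ for as long as possible, and continue to write $C$ for the cycle. Suppose that some $x\in X_i$ is left over.
By~\eqref{eq:dense}, all but at most $200m$ vertices of~$X_i$ can be inserted into any given edge inside~$X_i$. So $C$
misses at most $200m$ vertices of~$X_i$. Again by~\eqref{eq:dense}, $x$ can be inserted into all but at most $200m$
of the edges of~$C$ inside~$X_i$. So there are at most $200m$ such edges. But each vertex of~$X_i$ on~$C$ is either
the tail of such an edge or the predecessor of a vertex of~$Z$. Therefore
\[
|X_i|\le 200m+200m+|Z|\le 439m,
\]
which contradicts $|X_i|\ge 460m$. Thus $C$ is a Hamilton $S$-cycle, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
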